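\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\calP}{\mathcal P}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title{A Short Proof That Chiral $5$-Polytopes Are Never Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polytope of type $\{p_1,\ldots,p_{n-1}\}$ is \emph{tight} when it has only $2p_1\cdots p_{n-1}$ flags. Cunningham and Pellicer showed that a chiral $5$-polytope cannot be tight, by first classifying the atomic chiral $4$-polytopes. We give a short proof that needs no classification in any rank. It rests on one proposition about products of two cyclic groups, which we derive from It\^o's theorem.
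\end{abstract}

\section{Introduction}

Abstract polytopes are posets modelled on the face-lattices of convex polytopes. The most symmetric ones are the \emph{regular} polytopes, which admit all combinatorial reflections. A \emph{chiral} polytope admits all combinatorial rotations, but no reflection. Polytopes of either kind are determined by their automorphism groups together with distinguished generators, so questions about them can be posed as questions about groups.

Small chiral polytopes of high rank are hard to find. A natural place to look is among the \emph{tight} polytopes, those that attain the general lower bound of $2p_1\cdots p_{n-1}$ flags for their type $\{p_1,\ldots,p_{n-1}\}$ (see \cite{smallest-regular, tight-polytopes}). Cunningham found the types of the tight chiral polyhedra in \cite{tight-chiral-polyhedra}. In \cite{non-flat} he ruled out tight chiral polytopes of rank $6$ or more, and asked about rank $5$. Cunningham and Pellicer gave the answer in \cite[Theorem 1.1]{CP}.

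\begin{theorem}\label{t:main}
No chiral $5$-polytope is tight.
\end{theorem}

Their proof goes through the \emph{atomic} chiral $4$-polytopes, which are the tight chiral $4$-polytopes that properly cover no other. They determine these from the classifications of tight regular polyhedra \cite{tight3} and of atomic chiral polyhedra \cite{tight-chiral-polyhedra}, examining the candidate groups family by family. The resulting list shows that when the facets are regular, the obstruction to regularity lies in the cyclic group $\gen{\s_3}$. In a minimal example of rank $5$ they also locate it, up to duality, in $\gen{\s_2}$, and this is a contradiction.

Here we keep that final conflict between $\gen{\s_2}$ and $\gen{\s_3}$, but reach it directly. We use no atomic polytopes, chirality groups, classifications or computer calculations. The new ingredient is Proposition~\ref{p:key}, which we apply first to $\gen{\s_1,\s_2}$ and then to $\gen{\s_2,\s_3}$. Beyond the standard description of the group of a chiral polytope, the only result that we quote is the following classical one.

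\begin{theorem}[It\^o \cite{ito}]\label{t:ito}
If a group is the product of two abelian subgroups, then its commutator subgroup is abelian.
\end{theorem}

The idea of studying the rotation group of a map through Theorem~\ref{t:ito} and the action on the commutator subgroup comes from work on regular Cayley maps by Conder, Jajcay and Tucker \cite{CJT} and by Conder and Tucker \cite{CT}.

\section{Background}

This section fixes notation and reduces Theorem~\ref{t:main} to a statement about two generators. General references are \cite{arp} and \cite{chiral}.

\subsection{Abstract polytopes and chirality}

An \emph{$n$-polytope} is a ranked poset, with a least face of rank $-1$ and a greatest face of rank $n$, that is strongly connected and satisfies the diamond condition. Its maximal chains are its \emph{flags}, and two flags are \emph{adjacent} if they differ in exactly one face. The automorphism group $\G(\calP)$ of a polytope $\calP$ permutes the flags freely. We call $\calP$ \emph{chiral} if there are two flag orbits and adjacent flags never share an orbit.

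Let $\calP$ be a chiral $5$-polytope of type $\{p_1,p_2,p_3,p_4\}$. By the results of Schulte and Weiss \cite{chiral}, $\G(\calP)$ has generators $\s_1,\ldots,\s_4$ of orders $p_1,\ldots,p_4$. We abbreviate these to $a,b,c,d$. They satisfy
\begin{equation}\label{eq:rel}
(ab)^2=(bc)^2=(cd)^2=(abc)^2=(bcd)^2=(abcd)^2=1,
\end{equation}
and an intersection condition, of which we need only the instances
\begin{equation}\label{eq:int}
\gen{a}\cap\gen{b,c,d}=\gen{a,b}\cap\gen{c,d}=\gen{a,b,c}\cap\gen{d}=1.
\end{equation}
Moreover, because $\calP$ is not regular, the assignment
\begin{equation}\label{eq:mirror}
(a,b,c,d)\mapsto(a^{-1},a^2b,c,d)
\end{equation}
does not extend to an automorphism of $\G(\calP)$ (see \cite[Theorem 1]{chiral}). The dual of $\calP$ is also chiral, with generators $d^{-1},c^{-1},b^{-1},a^{-1}$.

We say that $g$ \emph{inverts} $h$ if $g^{-1}hg=h^{-1}$. This happens whenever $g^2=1$ and either $(gh)^2=1$ or $(hg)^2=1$. Hence (\ref{eq:rel}) shows that
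\begin{equation}\label{eq:inv}
ab \text{ inverts } c,\qquad bc \text{ inverts } a,\qquad cd \text{ inverts } b,\qquad bcd \text{ inverts } a \text{ and } b.
\end{equation}

\subsection{Tight polytopes}

The chiral $5$-polytope $\calP$ is \emph{tight} if it is finite with exactly $2p_1p_2p_3p_4$ flags, or equivalently, if $\G(\calP)$ has finite order $p_1p_2p_3p_4$.

Let us call $(x,y)$ a \emph{tight pair} if $x$ and $y$ are elements of a finite group such that
\[ (xy)^2=1,\qquad \gen{x,y}=\gen{x}\gen{y},\qquad \gen{x}\cap\gen{y}=1. \]
These conditions are symmetric in $x$ and $y$, and we allow either element to be trivial. The pair is \emph{reflexible} if some automorphism of $\gen{x,y}$ sends $x$ to $x^{-1}$ and $y$ to $y^{-1}$.

The \emph{core} of a subgroup is the largest normal subgroup of the ambient group that it contains. If $K$ is the core of $\gen{y}$ in $\gen{x,y}$, then $\gen{x}K\cap\gen{y}=K$. So a tight pair remains tight modulo $K$, and the image of $\gen{y}$ has trivial core.

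\begin{lemma}\label{l:pairs}
If $\calP$ is a tight chiral $5$-polytope, then $(a,b)$, $(b,c)$ and $(c,d)$ are tight pairs.
\end{lemma}

\begin{proof}
Only the factorizations need proof. By (\ref{eq:int}), the $p_1p_2p_3p_4$ products $a^ib^jc^kd^l$ are distinct, so they exhaust $\G(\calP)$. If such a product lies in $\gen{a,b}$, then (\ref{eq:int}) gives $c^kd^l=1$. Likewise, if it lies in $\gen{c,d}$ then $a^ib^j=1$, and if it lies in $\gen{b,c}$ then $a^i=d^l=1$.
\end{proof}

The next lemma is the group-theoretic form of an observation of Cunningham \cite[Theorem 3.5]{non-flat}. We include a direct proof.

\begin{lemma}\label{l:medial}
If $\calP$ is a tight chiral $5$-polytope, then $(b,c)$ is not reflexible.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group on generators $a,b,c,d$ defined by (\ref{eq:rel}) and all the relations satisfied in $\G(\calP)$ by each of the pairs $(a,b)$, $(b,c)$ and $(c,d)$. Both (\ref{eq:inv}) and the factorizations of Lemma~\ref{l:pairs} hold in $\Lambda$. Therefore $\gen{b}\gen{c,d}$ is closed under left multiplication by $b$, $c$ and $cd$, and so it equals $\gen{b,c,d}$. Similarly, $\gen{a}\gen{b,c,d}$ is closed under left multiplication by $a$, $b$, $bc$ and $bcd$, and so it equals $\Lambda$. Thus $|\Lambda|\le p_1p_2p_3p_4$, which means that we have a presentation of $\G(\calP)$.

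Suppose that $(b,c)$ is reflexible. We check that (\ref{eq:mirror}) respects this presentation. Of the six products in (\ref{eq:rel}), it changes only $bc$ and $bcd$. Their images $a^2bc$ and $a^2bcd$ have trivial square by (\ref{eq:inv}). The pair $(c,d)$ is fixed. Conjugation by $a$ relates $(a^{-1},a^2b)$ to $(a^{-1},b^{-1})$, and conjugation by $bcd$ relates the latter to $(a,b)$. Finally, conjugation by $ab$ relates $(a^2b,c)$ to $(b^{-1},c^{-1})$, which by assumption satisfies the same relations as $(b,c)$.

So (\ref{eq:mirror}) extends to an endomorphism of $\G(\calP)$. Its square is the identity, so it is an automorphism, contrary to chirality.
\end{proof}

\section{Rotation groups of tight polyhedra and $4$-polytopes}

Our aim in this section is a criterion for a tight pair $(x,y)$ to be reflexible modulo the core of $\gen{y}$. We begin by representing $\gen{x^2,y}$ by affine maps of a ring. A \emph{residue field} of a commutative ring is its quotient by a maximal ideal. Recall that an element is a unit if it is nonzero in every residue field.

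\begin{lemma}\label{l:affine}
Let $(x,y)$ be a tight pair such that $\gen{y}$ has trivial core in $G=\gen{x,y}$. Put $u=x^2$, $g=x^2y^2$ and $H=\gen{u,y}$. Let $N$ be the commutator subgroup of $G$, which is abelian by Theorem~\ref{t:ito}. Let $\lambda$ be the automorphism $n\mapsto y^{-1}ny$ of $N$, and let $R=\Z[\lambda]$ be the finite commutative ring of endomorphisms of $N$ that it generates. Then $g\in N$, and:
\begin{enumerate}
\item[(a)] The left cosets of $\gen{y}$ in $H$ can be labelled by the elements of $R$, with $\gen{y}$ labelled $0$, so that left multiplication is given by
\[ y\cdot f=\lambda^{-1}f,\qquad u\cdot f=\lambda^2f+1. \]
\item[(b)] In every residue field of $R$ we have $\lambda^2=1$.
\item[(c)] $\gen{u}$ is transitive on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=xy$. Then $G=\gen{t,y}$ and $g=ty^{-1}ty$ is the commutator of $t$ and $y$, so $N$ is generated by the conjugates of $g$. Since $t^2=1$, the element $t$ inverts $g$. The conjugation action of $G$ on $N$ factors through the abelian group $G/N$, so $t$ inverts every conjugate of $g$, and hence every element of $N$. Consequently, any subgroup of $N$ normalized by $y$ is normal in $G$. It follows that the conjugates of $g$ under $\gen{y}$ already generate $N$, and that $N\cap\gen{y}=1$. Thus
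\[ H=\gen{g,y}=N\rtimes\gen{y}. \]
The additive map $f\mapsto f(g)$ from $R$ to $N$ is onto. It is also one-to-one, since an element of $R$ that kills $g$ kills every $\lambda^i(g)$. Give the coset $f(g)\gen{y}$ the label $f$. Then $y\cdot f=\lambda^{-1}f$ and $g\cdot f=f+1$. As $u=gy^{-2}$, this proves (a).

Since $G=\gen{x}\gen{y}$ and $\gen{x}\cap\gen{y}=1$, the cyclic group $E=H\cap\gen{x}$ acts regularly on $R$. Let $F$ be a residue field of $R$. The group $H$ acts on $R$ by affine maps, so it also acts on $F$ by affine maps. A generator of $E$ permutes $F$ in a single cycle, so it has no fixed point. An affine map of a field with no fixed point is a translation. Hence all of $E$ acts on $F$ by translations. In particular $u$ does, which proves (b) and shows that $u$ acts on $F$ as $f\mapsto f+1$.

For (c) we show that $E=\gen{u}$. Otherwise $E=\gen{x}$ and $x$ has even order. Then $|R|=|E|$ is even, so $2$ is not a unit of $R$, and we may choose $F$ of characteristic $2$. But now $x$ acts on $F$ as a translation, and so $u=x^2$ acts trivially, a contradiction.
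\end{proof}

We now come to the central step. For tight orientably regular polyhedra, the conclusion below follows from \cite[Lemma 4.7]{tight3}. What matters for us is that $\theta$ need not be defined on all of $G$, and need not invert $x^2$.

\begin{proposition}\label{p:key}
Let $(x,y)$ be a tight pair, and let $K$ be the core of $\gen{y}$ in $G=\gen{x,y}$. Suppose that $\gen{x^2,y}$ has an automorphism $\theta$ with $\theta(y)=y^{-1}$ and $\theta(\gen{x^2})=\gen{x^2}$. Then $\gen{x^2}K$ is normal in $G$.
\end{proposition}

\begin{proof}
Since $\theta$ preserves $K$, we may pass to $G/K$ and assume that $K=1$. We use the notation of Lemma~\ref{l:affine}, and first prove that $\lambda^2=1$ in $R$ itself. For $j\ge 0$ let
\[ [j]=u^j\cdot 0=\sum_{i=0}^{j-1}\lambda^{2i},\qquad\text{so that}\qquad \lambda^{2j}-1=(\lambda^2-1)[j]. \]
Write $\theta(u)=u^m$ with $m\ge 1$. By Lemma~\ref{l:affine}(c), there is a $k\ge 1$ such that $yu\in u^k\gen{y}$. Applying $\theta$ gives $y^{-1}u^m\in u^{km}\gen{y}$. In terms of labels, these two statements read
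\[ \lambda^{-1}=[k]\qquad\text{and}\qquad \lambda[m]=[km]=[k]\sum_{i=0}^{m-1}\lambda^{2ki}. \]
Multiplying the second by $\lambda$ and using the first, we get $\sum_{i=0}^{m-1}(\lambda^{2(i+1)}-\lambda^{2ki})=0$. That is,
\begin{equation}\label{eq:unit}
(\lambda^2-1)S=0,\qquad\text{where } S=\sum_{i=0}^{m-1}\bigl([i+1]-[ki]\bigr).
\end{equation}

Let $F$ be any residue field of $R$. By Lemma~\ref{l:affine}(b), in $F$ we have $[j]=j$ for all $j$, and $k=\lambda^{-1}=\pm1$. So the image of $S$ in $F$ is
\[ \sum_{i=0}^{m-1}(i+1-ki)=
\begin{cases}
m & \text{if $k=1$ in $F$},\\
m^2 & \text{if $k=-1$ in $F$}.
\end{cases} \]
Now $u^m$ acts on $F$ as $f\mapsto f+m$, and it generates $\gen{u}$, which acts nontrivially. Hence $m\ne0$ in $F$. This shows that $S$ is a unit of $R$, and (\ref{eq:unit}) gives $\lambda^2=1$.

It follows that $\lambda=\lambda^{-1}=[k]=k$ and $k^2=1$ in $R$. Thus $y^{-1}gy=ygy^{-1}=g^k$, and $y^2$ commutes with $g$. Since $u=gy^{-2}$, we obtain
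\[ yuy^{-1}=g^ky^{-2}=u^ky^{2(k-1)}. \]
For $t=xy$ we have $y^{-1}ty=tg$, hence $y^{-2}ty^2=tg^{k+1}$, and hence
\[ y^{-2(k-1)}\,t\,y^{2(k-1)}=tg^{k^2-1}=t. \]
So $y^{2(k-1)}$ is central in $G=\gen{t,y}$, and it is trivial because $K=1$. Therefore $yuy^{-1}=u^k$, and $\gen{u}$ is normal in $G$.
\end{proof}

Normality of $\gen{x^2}$ is enough to produce a reflection.

\begin{lemma}\label{l:reflexible}
If $(x,y)$ is a tight pair and $\gen{x^2}$ is normal in $\gen{x,y}$, then $(x,y)$ is reflexible.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the orders of $x$ and $y$. For some $k$ we have
\[ x^p=y^q=(xy)^2=1,\qquad yx^2y^{-1}=x^{2k}. \]
In the group defined by these relations, $\gen{x^2}$ is normal, and $x$ inverts $y$ modulo $\gen{x^2}$. That group therefore equals $\gen{x}\gen{y}$ and has order at most $pq$, so the relations give a presentation of $\gen{x,y}$. Since $(xy)^2=1$ and $x$ centralizes $\gen{x^2}$, the elements $y$ and $y^{-1}$ act in the same way on $\gen{x^2}$. Hence $x^{-1}$ and $y^{-1}$ satisfy the relations as well.
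\end{proof}

The last result of this section concerns the rotation group of a tight $4$-polytope with regular facets. It replaces the fact, obtained from the classification in \cite[Section 5]{CP}, that an atomic chiral $4$-polytope with regular facets has its chirality group in $\gen{\s_3}$. The first move, factoring out the core of $\gen{\s_1}$ so that $\s_1$ normalizes $\gen{\s_2^2}$, is also made there.

\begin{proposition}\label{p:rank4}
Let $\Delta=\gen{a,b,c}$ be a finite group in which $(a,b)$ and $(b,c)$ are tight pairs, $(abc)^2=1$, and $\gen{a}\cap\gen{b,c}=1$. Let $C$ be the core of $\gen{c}$ in $\gen{b,c}$. If $(a,b)$ is reflexible, then so is the image of $(b,c)$ in $\gen{b,c}/C$.
\end{proposition}

\begin{proof}
Let $A$ be the core of $\gen{a}$ in $\gen{a,b}$. The automorphism that inverts $a$ and $b$ restricts to $\gen{b^2,a}$. So Proposition~\ref{p:key}, with $(x,y)=(b,a)$, shows that $\gen{b^2}A$ is normal in $\gen{a,b}$.

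As in (\ref{eq:inv}), $bc$ inverts $a$ and $ab$ inverts $c$. The first of these facts makes $A$ normal in $\Delta$. Since $A\cap\gen{b,c}=1$, we may identify $\gen{b,c}$ with its image in $\Delta/A$. In that quotient, conjugation by $ab$ preserves $\gen{b^2}$ and inverts $c$, so it restricts to an automorphism of $\gen{b^2,c}$. Now Proposition~\ref{p:key}, with $(x,y)=(b,c)$, shows that $\gen{b^2}C$ is normal in $\gen{b,c}$. Lemma~\ref{l:reflexible}, applied in $\gen{b,c}/C$, completes the proof.
\end{proof}

\section{Tight chiral $5$-polytopes}

In rank $5$, Proposition~\ref{p:rank4} applies to the middle pair of generators from both sides.

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $\calP$ is a tight chiral $5$-polytope, with $\G(\calP)=\gen{a,b,c,d}$. Let $M=\gen{b,c}$, and let $B$ and $C$ be the cores of $\gen{b}$ and $\gen{c}$ in $M$.

The pair $(a,b)$ is reflexible, because $bcd$ inverts $a$ and $b$. The other hypotheses of Proposition~\ref{p:rank4} hold by (\ref{eq:rel}), (\ref{eq:int}) and Lemma~\ref{l:pairs}. So $M/C$ has an automorphism that inverts the images of $b$ and $c$. The same argument for the dual of $\calP$, whose generators are $d^{-1},c^{-1},b^{-1},a^{-1}$, shows that $M/B$ has such an automorphism too.

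Consequently, if $w$ is any word with $w(b,c)=1$, then
\[ w(b^{-1},c^{-1})\in B\cap C\le\gen{b}\cap\gen{c}=1. \]
Hence $b\mapsto b^{-1}$, $c\mapsto c^{-1}$ defines an endomorphism of $M$, and it is its own inverse. Thus $(b,c)$ is reflexible, contradicting Lemma~\ref{l:medial}.
\end{proof}

\section{Concluding remarks}

Together with \cite[Corollary 3.4]{non-flat}, Theorem~\ref{t:main} confines tight chiral polytopes to ranks $3$ and $4$. The proof shows why the line falls there. A regular facet forces the vertex-figure of a tight chiral $4$-polytope to be reflexible only modulo a subgroup of $\gen{\s_3}$, which still leaves room for chirality. In rank $5$ the medial section has a regular neighbor on each side, and the two resulting subgroups meet trivially.

The classification of atomic chiral $4$-polytopes in \cite{CP} is a separate result, which we have neither used nor reproved. Since Proposition~\ref{p:rank4} does not assume atomicity, it may help with the problem of classifying all tight chiral $4$-polytopes \cite[Problem 1]{non-flat}.

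\end{document}
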